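\documentclass[superscriptaddress,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Sharp Bounds on the Gluonic $D$-term and Mechanical Radius of the Proton
without a Multipole Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gluonic $D$-term and mechanical radius of the proton are usually obtained by extrapolating a fitted function beyond the measured momentum transfers. We replace that function by the condition that the normal force is non-negative, which the multipole fits already assume. Under this condition we find in closed form the region of $D$-terms and radii allowed by two values of the form factor. Applied to both quarks and gluons, and combined with the total $D$-term and radius, this gives two-sided gluonic bounds which we prove to be optimal. The central values of published inputs give $-2.37\le D_g(0)\le-0.99$ and a gluonic mechanical radius between $0.46$ and $0.85$ fm. We also find the exact ranges of both quantities when the form factor is known to follow a multipole above some momentum transfer.
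\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The gravitational form factors describe how quarks and gluons share the mass, spin and internal stress of the proton. The stress is encoded in the form factor $D(t)$ \cite{Polyakov,PS}. No symmetry fixes its forward value, the $D$-term, and the mechanical radius involves its integral over all spacelike $t$. Both quantities therefore depend on regions where there are no data. In J/$\psi$ photoproduction at $E_\gamma=10.6$ GeV, for example, kinematics requires $-t\ge0.45$ GeV$^2$.

Burkert et al.\ extracted the quark part from deeply virtual Compton scattering in 2018 \cite{BEG}. In 2021 Kou, Wang and Chen fitted a tripole to near-threshold $\phi$ and J/$\psi$ data and estimated the gluonic $D$-term and mechanical radius \cite{Kou}. The J/$\psi$-007 \cite{Duran,J007} and CLAS12 \cite{CLAS} analyses and the Bayesian study of Guo, Yuan and Zhao \cite{GYZ} use more data and better reaction models, but still prescribe the $t$-dependence. Lattice QCD gives $D_g(0)=-2.57(84)$ with a dipole and $-2.15(32)$ with a truncated $z$-expansion \cite{Hackett}. Pentchev and Chudakov separate the gluonic form factors point by point, but only at large $-t$ \cite{PC}. Alharazin and Panteleeva reconstruct form factors with a learned prior \cite{AP}. Cao et al.\ determine the total $D$-term and mechanical radius from dispersion relations, without separating quarks from gluons \cite{Cao}.

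The work closest to ours uses the positivity of the normal force \cite{PPS}. Polyakov and Schweitzer derive from it the sign of the $D$-term \cite{PS}, and Lorc\'e et al.\ discuss stability conditions as constraints on the form factors \cite{LMT}. Gegelia and Polyakov combine it with the chiral tail and obtain $D(0)\le-0.20(2)$ for the total \cite{GP}.

In this work we determine exactly what this condition allows once values of $D_g(t)$ at nonzero $t$ are given. To our knowledge, the results are the first two-sided bounds on $D_g(0)$ and on the gluonic mechanical radius that need no parametrization in $t$. The method of tangent inequalities is classical in moment problems \cite{KS}. Our last result builds on the theory of band-limited minorants of Holt and Vaaler \cite{HV} and of Carneiro and Littmann \cite{CL}.

Section \ref{sec:EMT} states the hypothesis. Section \ref{sec:D0} bounds $D_g(0)$. Section \ref{sec:pressure} bounds the integrated normal force and proves optimality. The radii and the numerical values are given in Sec.~\ref{sec:radii}, and Sec.~\ref{sec:summary} discusses the scope of the results.

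\section{Energy-momentum tensor and $\bm D$-term}
\label{sec:EMT}

For $a=q,g$, the form factor $D_a(t)$ multiplies $\bar u'u\,(\Delta_\mu\Delta_\nu-g_{\mu\nu}\Delta^2)/4m_N$ in the proton matrix element of the energy-momentum tensor $T^a_{\mu\nu}$ \cite{PS}. Both sectors are taken at one renormalization scale. We write $t=-K^2$ and $f(K)=-D(t)$, and drop the index $a$ when a statement applies to either sector.

With $\tilde D(r)=\int d^3K\,e^{-i\bm K\cdot\bm r}D(-K^2)/[2m_N(2\pi)^3]$, the pressure, shear force and normal force are
\begin{equation}
p=\frac13\nabla^2\tilde D,\qquad
s=-\frac r2\frac{d}{dr}\frac1r\frac{d\tilde D}{dr},\qquad
p_n=p+\frac23s=\frac1r\frac{d\tilde D}{dr}.
\end{equation}
As in Refs.~\cite{Kou,J007,Hackett}, each sector's profile is defined by $D_a$ alone, without the $\bar c_a$ term. Inverting the Fourier transform and integrating by parts gives
\begin{equation}
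f(K)=\int_0^\infty\Omega(Kr)\,d\mu(r),\qquad
d\mu=\frac{8\pi m_N}{3}r^4p_n\,dr,\qquad
\Omega(x)=\frac{3(\sin x-x\cos x)}{x^3}.
\label{eq:rep}
\end{equation}
Since $\int_0^{K}2k\,\Omega(kr)\,dk=(6/r^2)[1-\sin(Kr)/(Kr)]$, the quantities of interest are
\begin{equation}
F\equiv-D(0)=\int d\mu,\qquad
I\equiv-\int_{-\infty}^0D(t)\,dt=6\int\frac{d\mu}{r^2},\qquad
\langle r^2\rangle_{\rm mec}=\frac{\int d^3r\,r^2p_n}{\int d^3r\,p_n}=\frac{6F}{I}.
\label{eq:FI}
\end{equation}

Our hypothesis is the local stability condition \cite{PPS}
\begin{equation}
p_n(r)\ge0.
\label{eq:stab}
\end{equation}
We call $f$ \emph{admissible} if it has the form (\ref{eq:rep}) with a non-negative measure $\mu$ for which $F$ and $I$ are finite. This is strictly weaker than a multipole ansatz. Indeed,
\begin{equation}
f_0(K)=\frac{F_0}{(1+K^2/\Lambda^2)^n}
=\frac{F_0}{\Gamma(n)}\int_0^\infty dv\,v^{n-1}e^{-v}e^{-vK^2/\Lambda^2},
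\qquad F_0>0,\quad n>1,
\label{eq:multipole}
\end{equation}
has the positive profile
\begin{equation}
p_0(r)\propto\int_0^\infty dv\,v^{n-7/2}e^{-v}e^{-\Lambda^2r^2/4v}.
\label{eq:p0}
\end{equation}

\section{Extraction of $\bm{D_g(0)}$}
\label{sec:D0}

We use the product formulas of the Bessel functions $J_{3/2}$ and $J_{5/2}$,
\begin{equation}
\Omega(x)=\prod_{k\ge1}\Big(1-\frac{x^2}{\alpha_k^2}\Big),\qquad
\Omega'(x)=-\frac x5\prod_{k\ge1}\Big(1-\frac{x^2}{\gamma_k^2}\Big),
\end{equation}
where $\alpha_1=4.4934$, $\alpha_2=7.7253$ and $\gamma_1=5.7635$. For $\kappa>1$ define
\begin{equation}
Q(x)=\frac{\Omega(\kappa x)}{\Omega(x)},\qquad
\rho(x)=\frac{\kappa\,\Omega'(\kappa x)}{\Omega'(x)}.
\end{equation}
Each factor $(1-\kappa^2z)/(1-z)$ in these ratios decreases from 1 to 0 on $0\le z\le\kappa^{-2}$. Hence $Q$ falls from 1 to 0 on $(0,\alpha_1/\kappa]$ with $Q'<0$. Likewise $\rho$ falls from $\kappa^2$ to 0 on $(0,x_*]$, where $x_*=\gamma_1/\kappa$.

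\medskip\noindent
\textbf{Result 1.} \emph{Let $f$ be admissible and $\kappa\ge\sqrt2$. Let $y_1=f(K)$ and $y_2=f(\kappa K)$ satisfy $0\le y_2<y_1$, and let $x_0\in(0,\alpha_1/\kappa]$ solve $Q(x_0)=y_2/y_1$. Then}
\begin{equation}
-D(0)\ge F^*\equiv\frac{y_1}{\Omega(x_0)}.
\label{eq:Fstar}
\end{equation}
\emph{Equality holds for the shell $d\mu=F^*\delta(r-x_0/K)\,dr$, which reproduces $y_1$ and $y_2$.}
\medskip

To prove this, put $b=1/[\rho(x_0)\Omega(x_0)-\Omega(\kappa x_0)]$ and $a=b\rho(x_0)$. The bracket equals $Q'\Omega^2/\Omega'$ at $x_0$, so $a,b>0$. The function
\begin{equation}
\varphi(x)=1-a\,\Omega(x)+b\,\Omega(\kappa x)
\end{equation}
vanishes at $x_0$ and has the derivative $b\,\Omega'(x)[\rho(x)-\rho(x_0)]$. It therefore decreases on $[0,x_0]$ and increases on $[x_0,x_*]$, and it is non-negative on $[0,x_*]$.

Now let $x\ge x_*$. The function $\Omega$ decreases up to $\gamma_1$, where it equals $-0.086$, and then rises to zero at $\alpha_2$. Beyond $\alpha_2$ we have $|\Omega|\le3\sqrt{1+x^2}/x^3<0.051$. Thus $\gamma_1$ is its global minimum point, and $\Omega(\kappa x)\ge\Omega(\kappa x_*)$. Since $\Omega(x_*)\ge\Omega(\gamma_1/\sqrt2)>0.071$, we also have $\Omega(x)\le\Omega(x_*)$. It follows that $\varphi(x)\ge\varphi(x_*)\ge0$.

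Integrating $\varphi(Kr)\ge0$ against $\mu$ gives
\begin{equation}
F\ge a\,f(K)-b\,f(\kappa K).
\label{eq:linF}
\end{equation}
Because $\varphi(x_0)=0$, the right side equals $F^*$. This proves Result 1.

Gluon data alone give no bound in the opposite direction. A shell of weight proportional to $R$ at a large radius $R$ raises $F$ without limit, while it changes $f$ by only $O(1/R)$ on any range of $K$ bounded away from zero. The missing bound comes from the quarks. They obey Result 1 as well, and $F_g+F_q=F_{\rm tot}$, so
\begin{equation}
F_g^*\le-D_g(0)\le F_{\rm tot}-F_q^*.
\label{eq:Dtwo}
\end{equation}

\section{Pressure and shear force distributions allowed by the data}
\label{sec:pressure}

The radius also requires the integrated normal force, $\int d^3r\,(p+\frac23s)=I/4m_N$. For $\kappa=2$, the shell that minimizes $F$ turns out to minimize $I$ too.

To show that optimality does not rest on singular profiles, we call a profile \emph{regular} if $p_n$ is a finite positive combination of terms $r^ke^{-Mr}$, with integers $k\ge0$ and $M\ge2m_\pi$. Such a term has $f\propto(-\partial_M)^k[M/(M^2+K^2)^3]$. A regular form factor is therefore singular only at real $t\ge4m_\pi^2$, and it falls at least as fast as $|t|^{-3}$.

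\medskip\noindent
\textbf{Result 2.} \emph{In Result 1 let $\kappa=2$ and $0\le y_2/y_1\le1/2$. Then}
\begin{equation}
I\ge I^*\equiv\frac{6K^2F^*}{x_0^2}.
\label{eq:Istar}
\end{equation}
\emph{Conversely, every pair $F>F^*$, $I>I^*$ is realized by a regular profile that reproduces $y_1$ and $y_2$ exactly.}
\medskip

For the proof we use
\begin{equation}
S(x)=\frac{x^2\Omega(x)}3=\frac{\sin x}x-\cos x,\qquad
S'=\sin x-\frac Sx,\qquad S''=\Big(\frac2{x^2}-1\Big)S.
\end{equation}
This function rises to $1.0631$ at $x=2.7437$ and then falls to zero at $\alpha_1$. It is negative on $(\alpha_1,\alpha_2)$, and $|S|\le\sqrt{1+x^{-2}}<1.05$ for $x\ge\pi$.

Put $\xi=\alpha_1/2=2.2467$. Since $Q(1.39)=0.503$, we have $1.39\le x_0\le\xi$. Define
\begin{equation}
G(x)=S(x)+\beta S(2x),\qquad \beta=-\frac{S'(x_0)}{2S'(2x_0)},
\end{equation}
so that $G'(x_0)=0$. Over this range of $x_0$, $S'(x_0)$ lies between $S'(\xi)=0.3471$ and $S'(\sqrt2)=0.6042$, while $-S'(2x_0)$ increases from $0.0285$ to $0.9761$. Hence $\beta_0\le\beta<11$, where $\beta_0=0.1778$ is the value at $x_0=\xi$. We show that $G(x)\le G(x_0)$ for all $x\ge0$.

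(i) $0\le x\le\xi$. On $[0,1.37]$ both terms of $G$ increase. On $[1.37,\xi]$,
\begin{equation}
G''=\Big(\frac2{x^2}-1\Big)S(x)+4\beta\Big(\frac1{2x^2}-1\Big)S(2x)\le0.
\label{eq:Gpp}
\end{equation}
Indeed, both terms are non-positive for $x\ge\sqrt2$. For $1.37\le x\le\sqrt2$ the first is below $0.04$ and the second is below $-0.5$. So $x_0$ maximizes $G$ on $[0,\xi]$. Evaluating $G$ at $\xi$, $2$ and $\pi/2$ gives
\begin{equation}
G(x_0)\ge\max\{0.972,\ 0.870+0.464\beta,\ 0.636+\beta\}.
\label{eq:Glow}
\end{equation}

(ii) $\xi\le x\le\pi$. Here $S(2x)\le0$, and $G(\xi)=S(\xi)$ does not depend on $\beta$. It is thus enough to show $G(x)\le G(\xi)$ for $\beta=\beta_0$, in which case $G'(\xi)=0$. On $[\xi,2.65]$ we have $S(x)>0.97$ and $S(2x)\ge S(5.3)=-0.7114$. The expression in Eq.~(\ref{eq:Gpp}) then gives $G''<-0.58+0.51<0$, so $G\le G(\xi)$. On $[2.65,\pi]$ we have $S(2x)<-0.71$, because $S$ is convex on $[5.3,2\pi]$ and $S(2\pi)=-1$. There $G<1.064-0.126<G(\xi)$.

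(iii) $x\ge\pi$. Now $u=\sin x/x$ lies in $[-0.22,0.13]$. The double-angle formulas give $S(2x)=1-u^2+3uS-2S^2$ with $S=S(x)$, so
\begin{equation}
G=\beta+(1+3\beta u)S-2\beta S^2-\beta u^2.
\end{equation}
If $\beta\le0.2$, we use $S^2\ge2S-1$ and $1+3\beta u-4\beta>0$ to get
\begin{equation}
G\le3\beta+(1+3\beta u-4\beta)S\le1.05-0.79\beta<0.92.
\end{equation}
If $\beta\ge0.2$, maximizing over $S$ gives
\begin{equation}
G\le\beta+\frac1{8\beta}+\frac{3u}4+\frac{\beta u^2}8
\le1.007\beta+\frac1{8\beta}+0.098.
\end{equation}
The last expression is convex in $\beta$. It is below $0.870+0.464\beta$ at both ends of $[0.2,1]$, and below $0.636+\beta$ at both ends of $[1,11]$. In every case Eq.~(\ref{eq:Glow}) gives $G(x)\le G(x_0)$.

Integrating this inequality against $6\,d\mu/r^2$ yields
\begin{equation}
I\ge\frac{2K^2}{G(x_0)}\big[f(K)+4\beta f(2K)\big].
\label{eq:linI}
\end{equation}
The shell of Result 1 gives equality, so the right side is $I^*$. This proves Eq.~(\ref{eq:Istar}).

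For the converse, let $C\subset\mathbb R^4$ be the convex cone of vectors $(y_1,y_2,F,I)$ produced by regular profiles. For $p_n\propto r^ke^{-kr/R}$ and $k\to\infty$, the normalized measure $\mu$ concentrates at $R$, and $\int d\mu/r^2=k^2/[R^2(k+3)(k+4)]\to R^{-2}$. So the closure $\bar C$ contains
\begin{equation}
v(R)=\big(\Omega(KR),\ \Omega(2KR),\ 1,\ 6/R^2\big)
\end{equation}
for every $R>0$. It also contains $(0,0,1,0)=\lim_{R\to\infty}v$ and $(0,0,0,1)=\lim_{R\to0}R^2v/6$.

The map $(w,R,A,B)\mapsto w\,v(R)+(0,0,A,B)$ therefore sends positive arguments into $\bar C$. At $w=F^*$ and $R=x_0/K$ its Jacobian is $F^*K\,\Omega(x_0)^2Q'(x_0)\ne0$. Hence $(y_1,y_2,F^*+A,I^*+B)$ is an interior point of $\bar C$ for all $A,B>0$. A convex set in $\mathbb R^4$ has the same interior as its closure, so this point lies in $C$. This completes the proof of Result 2.

\section{Root mean square radii of the proton}
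\label{sec:radii}

Result 2 shows that two gluon values alone allow every positive mechanical radius. The totals turn this into a finite interval.

\medskip\noindent
\textbf{Result 3.} \emph{Let $f_g$ and $f_q$ be admissible, each with two known values as in Result 2. The two sectors may use different $K$. Let $F_{\rm tot}$ and $I_{\rm tot}$ be known. Then Eq.~(\ref{eq:Dtwo}) holds, and}
\begin{equation}
\frac{6F_g^*}{I_{\rm tot}-I_q^*}\le\langle r^2\rangle^g_{\rm mec}
\le\frac{6(F_{\rm tot}-F_q^*)}{I_g^*}.
\label{eq:rtwo}
\end{equation}
\emph{If $F_g^*+F_q^*<F_{\rm tot}$ and $I_g^*+I_q^*<I_{\rm tot}$, none of these four bounds can be improved using the six input numbers, even for regular profiles.}
\medskip

Indeed, $F$ and $I$ are additive. Results 1 and 2 therefore confine $(F_g,I_g)$ to the rectangle
\begin{equation}
[F_g^*,\,F_{\rm tot}-F_q^*]\times[I_g^*,\,I_{\rm tot}-I_q^*].
\end{equation}
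For any interior point, Result 2 supplies a regular gluon profile with these values and a regular quark profile with the complementary ones. Together they reproduce all six inputs. The extremes of $6F_g/I_g$ on the rectangle are those in Eq.~(\ref{eq:rtwo}), which proves Result 3.

To illustrate the bounds we read values off published fits, at momentum transfers within the kinematic reach of each study.
\begin{itemize}
\item For gluons we use the holographic J/$\psi$-007 tripole, with $D_g(0)=4C_g(0)=-1.80$ and $\Lambda=1.12$ GeV \cite{Duran}.
\item For quarks we use the lattice dipole at a scale of 2 GeV, with $D_q(0)=-1.30$ and $\Lambda=0.81$ GeV \cite{Hackett}. We assign the same scale to the gluon input.
\item For the totals we use $D(0)=-3.38^{+0.34}_{-0.35}$ and the mechanical radius $0.72^{+0.09}_{-0.08}$ fm \cite{Cao}, which give $I_{\rm tot}=1.52$ GeV$^2$.
\end{itemize}
Tables \ref{tab:input} and \ref{tab:result} follow by evaluating the closed formulas, with no new fit. The last row of Table \ref{tab:result} adds a third value in each sector and uses the larger $F^*$ obtained with $\kappa=\sqrt2$. That row is valid, but we do not claim that it is optimal.

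\begin{table}[h]
\caption{Inputs and the lower bounds (\ref{eq:Fstar}) and (\ref{eq:Istar}). $K^2$ and $I^*$ are in GeV$^2$.}
\label{tab:input}
\begin{tabular}{|c|c|ccc|ccc|cc|}
\hline
&&&&&\multicolumn{3}{c|}{$\kappa=2$}&\multicolumn{2}{c|}{$\kappa=\sqrt2$}\\
Sector&$K^2$&$f(K)$&$f(\sqrt2K)$&$f(2K)$&$x_0$&$F^*$&$I^*$&$x_0$&$F^*$\\
\hline
gluon&0.5&0.658&0.310&0.103&1.96&0.989&0.773&2.33&1.191\\
quark&0.2&0.764&0.502&0.264&1.65&1.013&0.448&1.87&1.105\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Gluonic $D$-term and mechanical radius. The errors in the first three rows hold the functional form fixed. Our intervals cover all admissible functional forms at central input values and are not confidence intervals.}
\label{tab:result}
\begin{tabular}{|l|c|c|}
\hline
Method&$D_g(0)$&$\sqrt{\langle r^2\rangle^g_{\rm mec}}$ (fm)\\
\hline
Tripole, $\phi$ \cite{Kou}&$-1.31\pm0.48$&$0.61\pm0.29$\\
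Tripole, J/$\psi$ \cite{Kou}&$-2.16\pm0.42$&$0.42\pm0.11$\\
Tripole, from the fit of \cite{Duran}&$-1.80\pm0.53$&$0.61$\\
\hline
This work, two values per sector&$[-2.37,-0.99]$&$[0.46,0.85]$\\
This work, three values per sector&$[-2.28,-1.19]$&$[0.51,0.83]$\\
\hline
\end{tabular}
\end{table}

Reference \cite{Kou} also considers the slope radius $\langle r^2\rangle_D=6D'(0)/D(0)$ and finds it larger than the mechanical radius. This ordering comes from the ansatz. The expansion $\Omega=1-x^2/10+\dots$ and the Cauchy--Schwarz inequality give only $\langle r^2\rangle_D\ge\frac35\langle r^2\rangle_{\rm mec}$, with equality for a shell.

We finally turn to the opposite limit of complete gluon data above a gap. Suppose that $f$ equals the multipole (\ref{eq:multipole}) for all $K\ge K_0$ and is unknown below $K_0$. Put $\tau=K_0/2$. For real $\lambda<\pi^2$ let $c=\sqrt\lambda\cot\sqrt\lambda$, with $c=1$ at $\lambda=0$. For $k\ge1$ let $x_k$ be the root of $x\cot x=c$ in $(k\pi,(k+1)\pi)$, and define
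\begin{equation}
W_k=\pi x_k^2(x_k^2-\lambda)\,\frac{x_k^2+c^2}{x_k^2+c^2-c}>0.
\end{equation}

\medskip\noindent
\textbf{Result 4.} \emph{Among admissible $f$ with $f=f_0$ for $K\ge K_0$, the minimum of $\int_0^\infty x^2(x^2-\lambda)\,p_n(x/\tau)\,dx$ is attained and equals}
\begin{equation}
\Phi(\lambda)=\int_0^\infty x^2(x^2-\lambda)\,p_0(x/\tau)\,dx-\sum_{k\ge1}W_k\,p_0(x_k/\tau).
\label{eq:Phi}
\end{equation}
\emph{The range of $-D(0)$ is exactly $[8\pi m_N\Phi(0)/3\tau^5,\infty)$. If the mechanical radius $r_0$ of $f_0$ is below $\pi/\tau$, then $\Phi$ has a unique zero $\lambda_*$ in $(0,\pi^2)$, and the range of $\langle r^2\rangle_{\rm mec}$ is exactly $[\lambda_*/\tau^2,\infty)$.}
\medskip

At $\lambda=0$ the problem reduces to the radial minorant problem of Ref.~\cite{CL} in five dimensions, and Eq.~(\ref{eq:quad}) below is the Bessel quadrature of Ref.~\cite{FO}. The radius requires a weight that changes sign, so we give the proof for general $\lambda$. We use units with $\tau=1$.

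\emph{Lower bound.} The kernel $\Omega(Kr)$ is the angular average of a plane wave in $\mathbb R^5$. Thus $h=p_0-p_n$ has a five-dimensional Fourier transform supported in $K\le2$. It is therefore an even entire function of exponential type at most 2, with $\int x^4|h|\,dx<\infty$. We claim that every such function satisfies
\begin{equation}
\int_0^\infty x^2(x^2-\lambda)\,h(x)\,dx=\sum_{k\ge1}W_k\,h(x_k).
\label{eq:quad}
\end{equation}

Put $H=x^2(x^2-\lambda)h$, $U=x\cos x-c\sin x$ and $V=x\sin x+c\cos x$. The zeros of $U/x$, as a function of $x^2$, are the eigenvalues of $-d^2/dz^2$ on $[0,1]$ with the boundary conditions $w(0)=0$ and $w'(1)=c\,w(1)$. They are real and simple, so they are $\lambda$ and the $x_k^2$. Hence $HV/U$ has poles only at $\pm x_k$, with residues $-W_kh(x_k)/\pi$.

Integrate $HV/U$ around the rectangle with sides ${\rm Re}\,x=\pm N\pi$ and ${\rm Im}\,x=\pm Y$, where $Y$ is large. The Plancherel--P\'olya theorem \cite{Boas} gives $\int|H(x+iy)|\,dx\le e^{2|y|}\int|H(x)|\,dx$, and $H\to0$ uniformly in horizontal strips. Since $V/U$ is bounded on the vertical sides, they drop out as $N\to\infty$.

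For $\pm{\rm Im}\,x\ge Y$ we have $V/U=\pm i+O(e^{-2|{\rm Im}\,x|})$. So $H\,(V/U\mp i)$ belongs to the Hardy class $H^1$ of that half-plane, and its integral along the boundary vanishes. The contour integral is then $-2i\int_{-\infty}^\infty H\,dx$, and the residue theorem gives Eq.~(\ref{eq:quad}). Admissibility means $h\le p_0$. Since $W_k>0$, $\Phi(\lambda)$ is a lower bound.

\emph{Attainment.} We need an allowed $h\le p_0$ that touches $p_0$ at every $x_k$. Put $z=x^2$, $z_k=x_k^2$, $P(z)=p_0(\sqrt z)$ and
\begin{equation}
E(z)=\prod_{k\ge1}\Big(1-\frac z{z_k}\Big)\propto\frac{U(x)}{x(x^2-\lambda)},\qquad
L(z)=E(z)^2\sum_{k\ge1}\Big[\frac{a_k}{(z-z_k)^2}+\frac{b_k}{z-z_k}\Big].
\end{equation}
Here the bracket is the principal part of $P/E^2$ at $z_k$, so $L(z_k)=P(z_k)$.

The coefficients $a_k$ and $b_k$ decay exponentially in $k$, because $P(z_k)$ and $P'(z_k)$ do, while $|E'(z_k)|$ is of order $k^{-3}$ and $E''(z_k)$ is bounded. On the real axis $|x^2E|\le{\rm const}\cdot\min(1,|x-x_k|)$, uniformly in $k$. The series for $L(x^2)$ therefore converges in $L^1(x^4dx)$. Each term is even and entire of type 2. By the Paley--Wiener theorem, the five-dimensional transform of $L(x^2)$ vanishes for $K\ge2$.

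It remains to show $L\le P$. Let $L_N$ be the polynomial of degree at most $2N-1$ that matches $P$ and $P'$ at $z_1,\dots,z_N$. By Eq.~(\ref{eq:p0}), all even derivatives of $P$ are positive. For $z>0$, Hermite's remainder formula gives, with some $\zeta>0$,
\begin{equation}
P(z)-L_N(z)=\frac{P^{(2N)}(\zeta)}{(2N)!}\prod_{k\le N}(z-z_k)^2\ge0.
\end{equation}
Put $T_N=\prod_{j>N}(1-z/z_j)$. Then $L_N$ equals $(E/T_N)^2$ times the sum of the principal parts of $T_N^2P/E^2$ at $z_1,\dots,z_N$. For $k\le N$ we have $0<T_N(z_k)\le1$ and $|T_N'(z_k)|\le\sum_{j>N}z_j^{-1}$, and $T_N\to1$ locally uniformly. Dominated convergence gives $L_N\to L$, so $L\le P$. The profile $p_0(x)-L(x^2)$ is thus admissible and attains $\Phi(\lambda)$.

\emph{Ranges.} The case $\lambda=0$ gives the smallest $F$. As a minimum of affine functions, $\Phi$ is concave. It satisfies $\Phi(0)>0$ and, by Eq.~(\ref{eq:Phi}), $\Phi(r_0^2)<0$. So it has a unique zero $\lambda_*$ in $(0,\pi^2)$. The equation $\Phi(\lambda_*)=0$ says that $\langle r^2\rangle_{\rm mec}\ge\lambda_*$, with equality for the minimizer.

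Adding $A\,\Omega(\epsilon r)^4$ to $p_n$, with $4\epsilon\le K_0$, leaves $f$ unchanged for $K\ge K_0$. Large $A$ and small $\epsilon$ make $F$ and the radius arbitrarily large. Convex combinations give all intermediate values. This proves Result 4.

For a tripole, $p_0\propto e^{-\Lambda r}$, and the sharp bound reads
\begin{equation}
-D_g(0)\ge(1-\eta)F_0,\qquad
\eta=\frac\pi{24}\Big(\frac{2\Lambda}{K_0}\Big)^5\sum_{k\ge1}\alpha_k^2(1+\alpha_k^2)\,e^{-2\alpha_k\Lambda/K_0}.
\end{equation}
With $\Lambda=1.12$ GeV and $K_0^2=0.5$ GeV$^2$, one finds $\eta=0.012$ and $\lambda_*=1.185$, so the smallest radius is $0.996\,r_0$. For $K_0^2=1$ GeV$^2$ one finds $\eta=0.135$. Thus, even if the tripole were confirmed exactly for all $-t\ge0.5$ GeV$^2$, its $|D_g(0)|$ and radius would lie within about one percent of the lower ends of ranges that stability leaves unbounded above.

\section{Discussions and Summary}
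\label{sec:summary}

The bounds are well suited to data with errors, because Eqs.~(\ref{eq:linF}) and (\ref{eq:linI}) are linear and hold for every admissible $f$ once $x_0$ is fixed. Taking $x_0=2.33$ and $x_0=1.96$ respectively gives
\begin{equation}
-D(0)\ge2.87f(K)-2.27f(\sqrt2K),\qquad
I\ge K^2\big[1.98f(K)+2.32f(2K)\big]
\end{equation}
for any $K$. The coefficients are rounded in the safe direction for non-negative values of $f$. A lower confidence limit on a right side is then a lower confidence limit on the left side, with no extrapolation error to add.

The bounds also test reaction models. The inequality $S\le1.0632$ gives $I\ge1.88K^2f(K)$ from a single value. At $-t=1$ GeV$^2$ the J/$\psi$ curve of Ref.~\cite{Kou} has $f_g=0.84$, which requires $I_g>1.57$ GeV$^2$. The inputs of Sec.~\ref{sec:radii} allow at most $I_{\rm tot}-I_q^*=1.08$ GeV$^2$. At central values, no admissible extrapolation reconciles the two.

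Three limitations remain. First, Eq.~(\ref{eq:stab}) is not a theorem of QCD, and its mechanical interpretation is debated \cite{Debate}. We assume it separately for quarks and gluons, as multipole fits to the two sectors implicitly do. Second, converting cross sections into values of $D_g(t)$ still requires a reaction model, whose accuracy is under discussion \cite{MTW}. Third, our numerical intervals are illustrative. They use central values read from fitted curves, including a lattice result at $m_\pi\approx170$ MeV. Confidence intervals would require pointwise values with their covariances, and would be wider.

In summary, two values of the form factor and a non-negative normal force confine the $D$-term and the integrated normal force to a quadrant whose corner is a single shell. Together with quark information and the dispersive totals, this gives optimal two-sided bounds on the gluonic $D$-term and mechanical radius without a parametrization in $t$. Pointwise separations such as that of Ref.~\cite{PC}, applied to future JLab and electron-ion collider data, can be inserted directly into these formulas.

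\end{document}
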